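\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Rudolf's error bounds\\ for Markov chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Rudolf's non-asymptotic bounds on the mean
square error of Markov chain Monte Carlo. It covers chains with an
$L_2$-spectral gap and integrands in $L_p$, $p>2$, as well as reversible,
uniformly ergodic chains and integrands in $L_2$. Neither the spectral theorem
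nor the Riesz--Thorin theorem is used. One telescoping sum gives the leading
term, with or without reversibility, and one inequality controls the effect of
the initial distribution for all $p$. In the spectral gap case the constant of
the second term improves by a factor between $8$ and $16$.
\end{abstract}

\section{Introduction and results}

Suppose that the integral
\[
  S(f)=\int_D f(x)\,\pi(\dd x)
\]
has to be computed, and that the probability measure $\pi$ is accessible only
through a Markov chain $X_0,X_1,\dots$ which leaves it invariant. The chain
starts with some distribution $\nu$. One discards the first $n_0\ge0$ states,
the burn-in, and averages over the next $n\ge1$. The estimator and its error are
\[
  S_{n,n_0}(f)=\frac1n\sum_{j=n_0}^{n_0+n-1}f(X_j),\qquad
  e_\nu(S_{n,n_0},f)=\bigl(\E_\nu|S_{n,n_0}(f)-S(f)|^2\bigr)^{1/2}.
\]
For $\nu=\pi$ the error does not depend on $n_0$ and is denoted by
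$e_\pi(S_n,f)$.

The main results of Rudolf \cite[Theorems~3.34, 3.41 and~3.45]{Rud12} bound the
squared error by a term of order $n^{-1}$ which does not involve $\nu$, plus a
term of order $n^{-2}$ which decays geometrically in $n_0$. The purpose of this
note is to prove these theorems in a simpler way.

Let $P$ be the Markov operator, let $L_2^0=\{u\in L_2(\pi)\mid S(u)=0\}$, and put
\[
  \beta=\norm{P}{L_2^0\to L_2^0},\qquad
  \Lambda=\sup_{u\in L_2^0,\ \norm u2=1}\ip{Pu}{u},\qquad
  h=\frac{\dd\nu}{\dd\pi}-1 .
\]
Then $-1\le\Lambda\le\beta\le1$. For a reversible chain $\Lambda$ is the top of
the spectrum of $P$ on $L_2^0$. Theorem~\ref{thm:main} gives the following two
bounds.
\begin{itemize}
\item If $\beta<1$, $p\in(2,\infty]$ and $q=\max\{2,\frac{p}{p-2}\}$, then
\[
  \sup_{\norm fp\le1}e_\nu(S_{n,n_0},f)^2
  \le\frac{2}{n(1-\Lambda)}+\frac{4q\,\beta^{2n_0/q}\norm hq}{n^2(1-\beta)^2}.
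\]
In \cite[Theorem~3.41]{Rud12} the constant is $64p/(p-2)$ in place of $4q$, and
for non-reversible chains the first term has $\beta$ in place of $\Lambda$.
\item If the chain is reversible and $L_1$-exponentially convergent with
$(\alpha,M)$, then
\[
  \sup_{\norm f2\le1}e_\nu(S_{n,n_0},f)^2
  \le\frac{2}{n(1-\Lambda)}+\frac{2M\alpha^{n_0}\norm h\infty}{n^2(1-\alpha)^2}.
\]
This is \cite[Theorem~3.34]{Rud12}. For $n_0=0$ we require $M\ge1$. This only
corrects a shift of the index in \cite{Rud12}, see Remark~\ref{rem:index}.
\end{itemize}
Section~\ref{sec:mc} contains two decay estimates, and Section~\ref{sec:err}
the proof of the error bounds. The choice of the burn-in follows in
Section~\ref{sec:burn}. In Section~\ref{sec:notes} we compare the proof with
the original one and say where its ingredients come from. No result of
\cite{Rud12} is used.

\section{Markov chains}\label{sec:mc}

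Let $K$ be a transition kernel with stationary distribution $\pi$ on a
measurable space $(D,\mathfrak D)$. All functions are real-valued,
$L_r=L_r(\pi)$ and $\ip uv=S(uv)$. We assume $L_2^0\ne\{0\}$, set $0^0=1$, and
regard $S$ also as the projection onto the constants.

The Markov operator is $Pu(x)=\int_D u(y)\,K(x,\dd y)$. By Jensen's inequality
and stationarity it is a contraction on every $L_r$, and it maps $L_2^0$ into
itself. For $v\in L_1$ let $P^*v$ be the $\pi$-density of the measure
$A\mapsto\int_D K(x,A)v(x)\,\pi(\dd x)$. Then $\ip{Pu}{v}=\ip{u}{P^*v}$ for $u$
and $v$ in spaces with conjugate exponents. Since $P^*$ preserves positivity and
$P^*1=1$, it is a contraction on $L_\infty$. The chain is \emph{reversible} if
$P=P^*$ on $L_2$. It is \emph{$L_1$-exponentially convergent with $(\alpha,M)$},
where $\alpha\in[0,1)$ and $M<\infty$, if
\[
  \norm{P^j-S}{L_1\to L_1}\le M\alpha^j,\qquad j\ge1 .
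\]

We always assume that $\nu$ has a density $1+h$ with respect to $\pi$. Since
$S(h)=0$, the distribution of $X_j$ has the density
\[
  1+h_j,\qquad\text{where}\quad h_j=(P^{*j}-S)h .
\]
The first lemma transfers decay from $L_2$ to $L_r$ by truncation.

\begin{lemma}\label{lem:Lr}
Let $j\ge0$, let $T=P^j-S$ or $T=P^{*j}-S$, and let $r\in[2,\infty)$. Then
\[
  \norm{Tu}{r}\le2^{1-2/r}\beta^{2j/r}\norm ur,\qquad u\in L_r .
\]
\end{lemma}

\begin{proof}
On $L_2$ the operator $P^j-S=P^j(I-S)$ has norm at most $\beta^j$, and so has
its adjoint $P^{*j}-S$. This is the case $r=2$.

Let $r>2$. For $t>0$ put $u_t=\max\{-t,\min\{u,t\}\}$. Then $|Tu_t|\le2t$, and
hence $(|Tu|-2t)_+\le|T(u-u_t)|$ almost everywhere. As $|u-u_t|=(|u|-t)_+$, the
case $r=2$ yields
\[
  \int_D(|Tu|-2t)_+^2\,\dd\pi\le\beta^{2j}\int_D(|u|-t)_+^2\,\dd\pi .
\]
Multiply by $t^{r-3}$ and integrate over $t>0$. By scaling, for $a\ge0$ and $b>0$,
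\[
  \int_0^\infty(a-bt)_+^2\,t^{r-3}\,\dd t=c\,b^{2-r}a^r,\qquad
  c=\int_0^1(1-s)^2s^{r-3}\,\dd s\in(0,\infty).
\]
So Tonelli's theorem gives
$c\,2^{2-r}\norm{Tu}{r}^r\le c\,\beta^{2j}\norm ur^r$, and $c$ cancels.
\end{proof}

The second lemma is needed only for integrands in $L_2$.

\begin{lemma}\label{lem:unif}
Let the chain be reversible and $L_1$-exponentially convergent with
$(\alpha,M)$. Then $\norm{h_j}{\infty}\le M\alpha^j\norm h\infty$ for $j\ge1$
and $h\in L_\infty$, and $\beta\le\alpha$.
\end{lemma}

\begin{proof}
The first claim follows from
$|\ip{h_j}{u}|=|\ip{h}{(P^j-S)u}|\le M\alpha^j\norm h\infty\norm u1$ for
$u\in L_1$. Now let $u\in L_2^0$ be bounded with $\norm u2=1$. Then
$\norm{P^ju}{2}^2=\ip{P^{2j}u}{u}\le\norm{P^{2j}u}{2}$. By induction,
$\norm{Pu}{2}^j\le\norm{P^ju}{2}$ for $j=1,2,4,8,\dots$, and for these $j$
\[
  \norm{Pu}{2}^{2j}\le\ip{P^{2j}u}{u}\le M\alpha^{2j}\norm u1\norm u\infty .
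\]
Taking roots and letting $j\to\infty$ gives $\norm{Pu}{2}\le\alpha$. The
bounded functions in $L_2^0$ are dense, so $\beta\le\alpha$.
\end{proof}

\section{Error bounds}\label{sec:err}

For an integrand $f$ and $k\ge1$ define
\[
  g=f-S(f),\qquad G_k=g+Pg+\dots+P^{k-1}g,\qquad \varphi_k=g\,(2G_k-g).
\]
In terms of these functions the squared error is a single sum.

\begin{lemma}\label{lem:formula}
Let $p\in[2,4]$ and $q\in[2,\infty]$ satisfy $2/p+1/q=1$. Let $f\in L_p$ and
$h\in L_q$. Then
\begin{equation}\label{eq:formula}
  n^2e_\nu(S_{n,n_0},f)^2=\sum_{k=1}^n\ip{\varphi_k}{1+h_{n_0+n-k}},
\end{equation}
and $\Delta=|e_\nu(S_{n,n_0},f)^2-e_\pi(S_n,f)^2|$ satisfies
\begin{equation}\label{eq:product}
  n^2\Delta\le2\norm gp\Bigl(\sum_{i\ge0}\norm{P^ig}{p}\Bigr)
  \Bigl(\sum_{j\ge n_0}\norm{h_j}{q}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $h_j\in L_q$, so $\E_\nu\,g(X_j)^2=\ip{g^2}{1+h_j}$ is finite by
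H\"older's inequality. With $N=n_0+n$,
\[
  \Bigl(\sum_{j=n_0}^{N-1}g(X_j)\Bigr)^2
  =\sum_{j=n_0}^{N-1}g(X_j)\Bigl(2\sum_{i=j}^{N-1}g(X_i)-g(X_j)\Bigr).
\]
Given $X_j$, the $j$th term on the right has conditional expectation
$\varphi_{N-j}(X_j)$. This proves \eqref{eq:formula}. Subtract the same formula
for $\nu=\pi$, in which all $h_j$ vanish. Then \eqref{eq:product} follows from
H\"older's inequality,
\[
  |\ip{\varphi_k}{h_j}|\le\norm gp\,\norm{2G_k-g}{p}\,\norm{h_j}{q},
\]
because $2G_k-g=g+2Pg+\dots+2P^{k-1}g$.
\end{proof}

Next we treat the stationary chain. Reversibility plays no role here.

\begin{prop}\label{prop:stat}
If $\Lambda<1$ and $f\in L_2$, then
\[
  e_\pi(S_n,f)^2\le\frac{2\norm g2^2}{n(1-\Lambda)}
  \le\frac{2\norm f2^2}{n(1-\Lambda)} .
\]
\end{prop}

\begin{proof}
By \eqref{eq:formula} we have $n^2e_\pi(S_n,f)^2=\sum_{k=1}^nS(\varphi_k)$. Fix
$k\ge1$ and let $d=P^kg$. Then
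\[
  G_{k+1}=G_k+d,\qquad \norm d2\le\norm g2,\qquad d=g-(I-P)G_k .
\]
These three facts and the definition of $\Lambda$, applied to $G_k\in L_2^0$, give
\begin{align*}
  S(\varphi_{k+1})+\norm{G_{k+1}-g}{2}^2-\norm{G_k-g}{2}^2
  &=2\ip{g+d}{G_k}+\norm d2^2-\norm g2^2\\
  &\le4\ip{g}{G_k}-2\ip{(I-P)G_k}{G_k}\\
  &\le4\norm g2\norm{G_k}{2}-2(1-\Lambda)\norm{G_k}{2}^2
  \le\frac{2\norm g2^2}{1-\Lambda}.
\end{align*}
Sum over $k=1,\dots,n-1$. Since $G_1=g$, the squared norms on the left
telescope to $\norm{G_n-g}{2}^2\ge0$. The remaining term
$S(\varphi_1)=\norm g2^2$ is also at most $2\norm g2^2/(1-\Lambda)$, because
$\Lambda\ge-1$.
\end{proof}

It remains to insert the decay estimates into \eqref{eq:product}.

\begin{theorem}\label{thm:main}
Let $\Delta=|e_\nu(S_{n,n_0},f)^2-e_\pi(S_n,f)^2|$.
\begin{enumerate}[(i)]
\item Let $\beta<1$, $p\in(2,\infty]$ and $q=\max\{2,\frac p{p-2}\}$, with
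$q=2$ for $p=\infty$. If $f\in L_p$ and $h\in L_q$, then
\[
  \Delta\le\frac{4q\,\beta^{2n_0/q}\norm hq}{n^2(1-\beta)^2}\,\norm fp^2 .
\]
\item Let the chain be reversible and $L_1$-exponentially convergent with
$(\alpha,M)$, and let $n_0\ge1$ or $M\ge1$. If $f\in L_2$ and $h\in L_\infty$, then
\[
  \Delta\le\frac{2M\alpha^{n_0}\norm h\infty}{n^2(1-\alpha)^2}\,\norm f2^2 .
\]
\end{enumerate}
In both cases
\begin{equation}\label{eq:total}
  e_\nu(S_{n,n_0},f)^2\le e_\pi(S_n,f)^2+\Delta
  \le\frac{2\norm f2^2}{n(1-\Lambda)}+\Delta,
\end{equation}
and, with the inverse taken on $L_2^0$,
\begin{equation}\label{eq:limit}
  \lim_{n\to\infty}n\,e_\nu(S_{n,n_0},f)^2=\lim_{n\to\infty}n\,e_\pi(S_n,f)^2
  =\ip{(I+P)(I-P)^{-1}g}{g}.
\end{equation}
\end{theorem}

\begin{proof}
(i) For $p\ge4$ we have $q=2$ and $\norm f4\le\norm fp$. So we may assume
$p\le4$, and then $2/p+1/q=1$. Apply Lemma~\ref{lem:Lr} to $g=(I-S)f$,
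$P^ig=(P^i-S)f$ and $h_j=(P^{*j}-S)h$ in \eqref{eq:product}. The three
constants multiply to $2^{2(1-2/p)+(1-2/q)}=2$. Hence
\[
  n^2\Delta\le\frac{4\,\beta^{2n_0/q}\norm hq\norm fp^2}
  {(1-\beta^{2/p})(1-\beta^{2/q})}
  \le\frac{pq\,\beta^{2n_0/q}\norm hq\norm fp^2}{(1-\beta)^2},
\]
by Bernoulli's inequality $1-\beta^s\ge s(1-\beta)$ for $0<s\le1$. Finally,
$pq\le4q$.

(ii) Use \eqref{eq:product} with $p=2$ and $q=\infty$. By Lemma~\ref{lem:unif}
we have $\norm{P^ig}{2}\le\alpha^i\norm f2$ for $i\ge0$, and
$\norm{h_j}{\infty}\le M\alpha^j\norm h\infty$ for $j\ge1$. The latter also
holds for $j=0$ if $M\ge1$. Now sum the two geometric series.

Inequality \eqref{eq:total} follows from Proposition~\ref{prop:stat}. In both
cases $\beta<1$, so $G_k\to(I-P)^{-1}g$ in $L_2$. Thus
$S(\varphi_k)=\ip{2G_k-g}{g}$ converges to the right-hand side of
\eqref{eq:limit}, and so do its Ces\`aro means $n\,e_\pi(S_n,f)^2$. Since
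$n\Delta\to0$, this proves \eqref{eq:limit}.
\end{proof}

\begin{remark}\label{rem:index}
In \cite{Rud12} the average is taken over $X_{n_0+1},\dots,X_{n_0+n}$, and $\nu$
is defined as the distribution of $X_1$. This is our $S_{n,n_0}$. The
calculation in \cite[Lemma~3.25]{Rud12}, however, gives $X_j$ the distribution
$\nu P^j$, which corresponds to our $S_{n,n_0+1}$. Our bounds decrease with
$n_0$, so under the second reading Theorem~\ref{thm:main} contains
\cite[Theorems~3.34 and~3.41]{Rud12} without exception.

Under the first reading only the case $n_0=0$, $M<1$ of (ii) is left out, and
there the statement is false. Take $D=\{0,1\}$, $\pi(\{1\})=1/10$,
$K(x,\cdot)=\pi$ and $\nu=\delta_1$. Then $\Lambda=0$ and every $M>0$ is
admissible. For $f(0)=-1/3$ and $f(1)=3$ we have $\norm f2=1$ and
$e_\nu(S_{1,0},f)^2=9$, while the bound tends to $2$ as $M\to0$.
\end{remark}

\section{Burn-in}\label{sec:burn}

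We now choose $n_0$ so large that $\nu$ disappears from the error bound.

\begin{theorem}\label{thm:burn}
\leavevmode
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{thm:main}\,(i), let
$2q\,\beta^{2n_0/q}\norm hq\le1$. For $\beta>0$ and $h\ne0$ this means
\[
  n_0\ge\frac q2\cdot\frac{\log(2q\norm hq)}{\log(\beta^{-1})}.
\]
Then
\[
  \sup_{\norm fp\le1}e_\nu(S_{n,n_0},f)^2
  \le\frac{2}{n(1-\beta)}+\frac{2}{n^2(1-\beta)^2}.
\]
\item In the setting of Theorem~\ref{thm:main}\,(ii), let
$M\alpha^{n_0}\norm h\infty\le1$. Then
\[
  \sup_{\norm f2\le1}e_\nu(S_{n,n_0},f)^2
  \le\frac{2}{n(1-\beta)}+\frac{2}{n^2(1-\alpha)^2}
  \le\frac{2}{n(1-\alpha)}+\frac{2}{n^2(1-\alpha)^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Insert the bounds for $\Delta$ into \eqref{eq:total}. Use $\Lambda\le\beta$, and
in (ii) also $\beta\le\alpha$.
\end{proof}

This gives \cite[Theorem~3.45]{Rud12}, with the indices read as in
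Remark~\ref{rem:index}. The burn-in in (ii) is the one chosen there. In (i) it
is shorter, since \cite{Rud12} has $32q$ in place of $2q$ inside the logarithm.

\begin{remark}
The lower bound and the results for finite state spaces in \cite{Rud12} also
follow from Lemma~\ref{lem:formula}.

Let the chain be reversible with $\Lambda<1$, and choose unit vectors
$u_l\in L_2^0$ with $\ip{Pu_l}{u_l}\to\Lambda$. The operator $B=\Lambda I-P$ is
positive semi-definite on $L_2^0$, so
$\norm{Bu_l}{2}^2\le\lVert B\rVert\ip{Bu_l}{u_l}\to0$. Hence
$\ip{P^iu_l}{u_l}\to\Lambda^i$ for every $i$, and \eqref{eq:formula} yields
\[
  \sup_{\norm f2\le1}e_\pi(S_n,f)^2
  \ge\frac1{n^2}\sum_{k=1}^n\Bigl(2\,\frac{1-\Lambda^k}{1-\Lambda}-1\Bigr)
  \ge\frac{1+\Lambda}{n(1-\Lambda)}-\frac{2}{n^2(1-\Lambda)^2}.
\]
Subtracting the bound of Theorem~\ref{thm:main}\,(ii) gives the lower bound of
\cite[Remark~3.38]{Rud12}.

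If $D$ is finite, $\pi$ is positive and $\beta<1$, then
$\norm{h_j}{\infty}\le\norm{1/\pi}{\infty}^{1/2}\norm{h_j}{2}\le C\beta^j$ for
$j\ge0$, where $C=\norm{1/\pi}{\infty}^{1/2}\norm h2$. So \eqref{eq:product}
gives $n^2\Delta\le2C\beta^{n_0}(1-\beta)^{-2}\norm f2^2$. Together with the
upper and lower bounds for $e_\pi(S_n,f)$, this proves the error bounds of
\cite[Theorems~2.20 and~2.25]{Rud12}.
\end{remark}

\section{Notes and remarks}\label{sec:notes}

The closest earlier work is \cite{Rud12} itself. The survey of Novak and Rudolf
\cite{NR14} states the cases $p=2$ and $p=4$ and refers to \cite{Rud12} for the
proof, and we know of no other proof of the full result. The idea of comparing
$e_\nu^2$ with $e_\pi^2$ by an exact formula, and of estimating the difference
by H\"older's inequality and geometric series, is Rudolf's, see
\cite[Lemma~6]{Rud09} and \cite[Section~3.2]{Rud12}. Formula \eqref{eq:formula}
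is a regrouping of his Proposition~3.29. The proof given here is simpler in
three respects.
\begin{itemize}
\item For the leading term, \cite{Rud12} uses the spectral theorem, a
monotonicity lemma for the resulting function of the spectral parameter, and a
separate argument for non-reversible chains (Lemma~2.12, Proposition~3.26,
Corollary~3.27 and Proposition~3.28). Proposition~\ref{prop:stat} replaces
these steps.
\item For the second term, \cite{Rud12} derives and estimates three different
double sums, for $p=2$, $2<p<4$ and $p\ge4$ (Lemmas~2.19, 3.31, 3.39 and~3.40).
Here the sum over the time lags is absorbed in $G_k$. This leaves the single
product \eqref{eq:product}, and the constant is small enough for $p>4$ to
follow from $p=4$.
\item For the decay estimates, \cite{Rud12} applies the Riesz--Thorin theorem
to the three pairs $(L_1,L_2)$, $(L_2,L_\infty)$ and $(L_1,L_\infty)$, and uses
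the spectral radius formula (Propositions~3.17 and~3.24). Here the chain acts on
$h$ rather than on products of integrands. So only exponents $r\ge2$ occur, and
for those truncation is enough.
\end{itemize}

No novelty is claimed for Section~\ref{sec:mc}. The inequality of
Lemma~\ref{lem:Lr} is an instance of the Riesz--Thorin theorem. Its proof is the
classical truncation method from Orlicz's interpolation theorem. For that
theorem, and for real-variable proofs with the exact constant when one endpoint
is $L_\infty$, see Maligranda \cite{Mal89,Mal23}. The repeated squaring in
Lemma~\ref{lem:unif} is a standard device for self-adjoint operators.

Stationary variance bounds without reversibility are known in terms of
$s=\norm{(I-P)^{-1}}{L_2^0\to L_2^0}$. Chatterjee \cite{Cha23} proves
$e_\pi(S_n,f)^2\le4s\norm g2^2/n$ on finite state spaces. Xu \cite{Xu26} extends
this to general state spaces and to continuous time, by bounding the analogue of
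$G_k$ in norm. For reversible chains $s=1/(1-\Lambda)$, so these bounds miss the
constant needed here by a factor of two. The telescoping in
Proposition~\ref{prop:stat} avoids this loss. It is modelled on the usual energy
estimate for a dissipative evolution equation. We are not aware of an earlier
source for the proposition in the non-reversible case.

Hofstadler \cite{Hof24} obtains a bound for $f\in L_2$ and $h\in L_\infty$ by a
short change of measure argument, assuming only $s<\infty$ in place of a
spectral gap. There $\norm{\dd\nu/\dd\pi}{\infty}$ multiplies the term of order
$n^{-1}$, so that bound does not imply Theorem~\ref{thm:main} or
Theorem~\ref{thm:burn}.

\begin{thebibliography}{Rud12}

\bibitem[Cha23]{Cha23}
S.~Chatterjee, \emph{Spectral gap of nonreversible Markov chains},
arXiv:2310.10876.

\bibitem[Hof24]{Hof24}
J.~Hofstadler, \emph{Optimal convergence rates of MCMC integration for functions
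with unbounded second moment}, arXiv:2403.16920.

\bibitem[Mal89]{Mal89}
L.~Maligranda, \emph{Some remarks on Orlicz's interpolation theorem},
Studia Math. \textbf{95} (1989), 43--58.

\bibitem[Mal23]{Mal23}
L.~Maligranda, \emph{A simple proof of the real Riesz--Thorin interpolation
theorem in the lower triangle}, Colloq. Math. \textbf{172} (2023), 99--103.

\bibitem[NR14]{NR14}
E.~Novak and D.~Rudolf, \emph{Computation of expectations by Markov chain Monte
Carlo methods}, arXiv:1311.1899.

\bibitem[Rud09]{Rud09}
D.~Rudolf, \emph{Explicit error bounds for lazy reversible Markov chain Monte
Carlo}, J.~Complexity \textbf{25} (2009), 11--24; arXiv:0805.3587.

\bibitem[Rud12]{Rud12}
D.~Rudolf, \emph{Explicit error bounds for Markov chain Monte Carlo},
Dissertationes Math. \textbf{485} (2012); arXiv:1108.3201.

\bibitem[Xu26]{Xu26}
R.~Xu, \emph{Singular-value gap of nonreversible Markov processes},
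arXiv:2606.01683.

\end{thebibliography}
\end{document}
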